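\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\BD}{\operatorname{\mathsf{BD}}}
\newcommand{\LM}{\mathfrak{M}_\ell}
\newcommand{\bone}{\boldsymbol{1}}

\title{Separated sets and F{\o}lner's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that if $A$ is a set of positive upper Banach density in an arbitrary amenable group, then $AA^{-1}$ contains a Bohr neighborhood of the identity, apart from a set of upper Banach density $0$. This theorem is due to F{\o}lner for abelian groups and to Conant in general. We show that any Bohr neighborhood minimizing the number of nearly disjoint translates $xA$, with $x$ in the neighborhood, has the required property. The only tools are the pigeonhole principle, the Cauchy--Schwarz inequality, and compactness of the isometry group of a compact metric space.
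\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a discrete group with identity $1$. A set $B\subseteq G$ is a \emph{Bohr$_0$ set} if there are a compact Hausdorff group $K$, a homomorphism $\tau\colon G\to K$ with dense image, and an open identity neighborhood $U\subseteq K$ such that $\tau^{-1}(U)\subseteq B$. Let $\LM(G)$ be the set of left-invariant finitely additive probability measures defined on all subsets of $G$. The group is \emph{amenable} when $\LM(G)\neq\emptyset$, and in that case the \emph{upper Banach density} of $A\subseteq G$ is
\[
\BD(A)=\sup\{\mu(A):\mu\in\LM(G)\}.
\]

F{\o}lner \cite{Fol1,Fol2} proved in 1954 that, in an abelian group, the difference set of a set of positive upper Banach density contains all of some Bohr$_0$ set except for a set of density $0$. A version for countable amenable groups was obtained by Beiglb\"ock, Bergelson, and Fish \cite[Corollary 5.3]{BBF}, using the splitting of a unitary representation into compact and weakly mixing parts. Conant \cite[Theorem 1.1]{Con} then proved the following general statement.

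\begin{theorem}\label{thm:main}
Suppose $G$ is an amenable group and $A\subseteq G$ satisfies $\BD(A)>0$. Then $\BD(B\setminus AA^{-1})=0$ for some Bohr$_0$ set $B\subseteq G$.
\end{theorem}

Conant's argument rests on Grothendieck's double-limit criterion \cite{Gro} and on the Ellis--Nerurkar structure theory of weakly almost periodic flows \cite{EN}. He also reports a second proof, due to Griesmer, through positive definite functions \cite[Section 4.5]{Con}. The purpose of this note is to prove Theorem \ref{thm:main} by a direct extremal argument, with no dynamics, ergodic theory, or spectral theory.

Here is the idea. Call a finite set $F\subseteq G$ \emph{separated} if the translates $xA$, for $x\in F$, have small pairwise intersections. Separated sets have bounded size, so there is a Bohr$_0$ set $B$ whose largest separated subset is as small as possible. By minimality, a separated set $F\subseteq B$ of this largest size can be found as close to $1$ as we like in the Bohr topology. Now if $g\notin AA^{-1}$ then $gA$ misses $A$, and so one expects $gA$ to nearly miss $xA$ for each $x\in F$. We show that this is true on average over any set of such $g$ having positive measure. So if $B\setminus AA^{-1}$ had positive measure, one of its elements could be added to $F$, which is impossible.

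Section \ref{sec:prelim} records some standard facts, and Section \ref{sec:proof} contains the proof. In Section \ref{sec:discussion} we compare it with earlier proofs, identify the ideas we have borrowed, and extend the conclusion to sets of popular differences.

\section{Preliminaries}\label{sec:prelim}

Each $\mu\in\LM(G)$ defines an integral on bounded functions $f\colon G\to\mathbb{R}$, by uniform approximation with functions taking finitely many values. The integral is linear, monotone, and invariant under left translation. We write $\int_X f\,d\mu$ for $\int \bone_Xf\,d\mu$. Expanding $\int(f-c)^2\,d\mu\geq 0$ with $c=\int f\,d\mu$ gives the Cauchy--Schwarz inequality in the form
\[
\Big(\int f\,d\mu\Big)^2\leq\int f^2\,d\mu.
\]

The group $G$ is itself a Bohr$_0$ set. The intersection of two Bohr$_0$ sets is again Bohr$_0$: map $G$ diagonally into the product of the two compact groups, and restrict to the closure of the image.

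A pseudometric $d$ on $G$ is \emph{left-invariant} if $d(hx,hy)=d(x,y)$ for all $h,x,y\in G$. It is \emph{totally bounded} if, for each $r>0$, finitely many balls of radius $r$ cover $G$. Our Bohr$_0$ sets will come from the following standard fact.

\begin{fact}\label{fact:ball}
If $d$ is a left-invariant totally bounded pseudometric on $G$ and $r>0$, then $\{x\in G:d(x,1)<r\}$ is a Bohr$_0$ set.
\end{fact}

\begin{proof}
Identify points at distance $0$ and complete, obtaining a compact metric space $M$. Let $o\in M$ be the image of $1$. The surjective isometries of $M$ form a topological group under the uniform metric, and this group is compact by Arzel\`a--Ascoli. Left translation gives a homomorphism $\tau$ from $G$ into it. Let $K$ be the closure of $\tau(G)$, and let $U=\{\sigma\in K:d(\sigma(o),o)<r\}$. Then $U$ is an open identity neighborhood in $K$, and $\tau^{-1}(U)$ is the given ball.
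\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose $\mu\in\LM(G)$ with $a:=\mu(A)>0$, and for $x,y\in G$ set
\[
\varphi(x,y)=\mu(xA\cap yA).
\]

\noindent\textbf{Step 1.} We first produce a supply of Bohr$_0$ sets. For $\nu\in\LM(G)$, define
\[
d_\nu(x,y)=\int|\varphi(x,g)-\varphi(y,g)|\,d\nu(g).
\]
This is a pseudometric on $G$. It is left-invariant because $\varphi(hx,g)=\varphi(x,h^{-1}g)$ and $\nu$ is left-invariant.

\begin{claim}\label{cl:bounded}
$d_\nu$ is totally bounded.
\end{claim}

\begin{proof}
Otherwise there are $r>0$ and an infinite set $X\subseteq G$ whose points are pairwise at distance at least $r$. Fix an integer $k>2/r^2$. We choose functions $f_j=\bone_{x_jA}-\bone_{y_jA}$ for $1\leq j\leq k$, with $x_j,y_j$ distinct points of $X$, such that
\[
\Big|\int f_if_j\,d\mu\Big|\leq\frac1k\quad\text{whenever } i<j.
\]
Given $f_1,\ldots,f_{j-1}$, assign to each $x\in X$ the point $\big(\int_{xA}f_i\,d\mu\big)_{i<j}$ of $[-1,1]^{j-1}$. By pigeonhole, two distinct elements of $X$ receive points that differ by at most $1/k$ in every coordinate. Take these as $x_j$ and $y_j$.

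Now fix $g\in G$. Let $f=\sum_i\pm f_i$, with signs chosen so that each summand has nonnegative integral over $gA$. Since $|f_i|\leq 1$, we have $\int f^2\,d\mu\leq k+k(k-1)/k\leq 2k$. So by Cauchy--Schwarz,
\[
\sum_{i=1}^k|\varphi(x_i,g)-\varphi(y_i,g)|=\int_{gA}f\,d\mu\leq\int|f|\,d\mu\leq\sqrt{2k}.
\]
This holds for every $g$. Integrating with respect to $\nu$ gives $kr\leq\sum_i d_\nu(x_i,y_i)\leq\sqrt{2k}$, contrary to the choice of $k$.
\end{proof}

\noindent\textbf{Step 2.} We now choose $B$. Fix $\alpha$ with $0<\alpha<a^2$, and call a finite set $F\subseteq G$ \emph{separated} if $\varphi(x,y)\leq\alpha$ for all distinct $x,y\in F$. If $F$ is separated, then Cauchy--Schwarz applied to $\sum_{x\in F}\bone_{xA}$ gives
\[
|F|^2a^2\leq\sum_{x,y\in F}\varphi(x,y)\leq|F|+|F|^2\alpha,
\]
and so $|F|\leq 1/(a^2-\alpha)$. Thus every Bohr$_0$ set $B$ has a separated subset of largest size, and we denote this size by $n(B)$. Choose a Bohr$_0$ set $B$ for which $n:=n(B)$ is least. Note that $n\geq 1$, since $\{1\}$ is separated.

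\begin{claim}\label{cl:null}
$\BD(B\setminus AA^{-1})=0$.
\end{claim}

\begin{proof}
Let $Z=B\setminus AA^{-1}$, and suppose $\nu(Z)>0$ for some $\nu\in\LM(G)$. By Claim \ref{cl:bounded} and Fact \ref{fact:ball},
\[
B'=B\cap\{x\in G:d_\nu(x,1)<\alpha\nu(Z)/n\}
\]
is a Bohr$_0$ set. By minimality of $n$, it contains a separated set $F$ of size $n$.

For $g\in Z$ we have $A\cap gA=\emptyset$, and hence $\varphi(1,g)=0$. Therefore
\[
\int_Z\sum_{x\in F}\varphi(x,g)\,d\nu(g)\leq\sum_{x\in F}d_\nu(x,1)<\alpha\nu(Z).
\]
So some $g\in Z$ satisfies $\varphi(x,g)<\alpha$ for all $x\in F$. Moreover $g\notin F$, since $\varphi(g,g)=a>\alpha$. Then $F\cup\{g\}$ is a separated subset of $B$ of size $n+1$, contradicting $n(B)=n$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with earlier proofs}

The proof in \cite{Con} first shows that the orbit closure of $\varphi(1,\cdot)$ is a weakly almost periodic flow. It then finds a compact group as the minimal ideal of the Ellis semigroup, and proves that the natural extension of $\varphi(1,\cdot)$ is positive at the identity of that group. Finally, it uses unique ergodicity to handle all $\nu\in\LM(G)$ at once.

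The shortest route we know from established results is the spectral one, as in \cite{BBF}. In $L^2(\beta G,\mu)$, write $\bone_A=u+w$, where $u$ is the projection onto the closed span of the finite-dimensional subrepresentations. Then $\varphi(1,g)=\langle gu,u\rangle+\langle gw,w\rangle$. The first term is almost periodic and is at least $a^2$ at the identity. The second has mean square $0$ for every invariant mean. This last assertion carries the difficulty, and its usual proof combines the mean ergodic theorem on a tensor square with the spectral theorem for compact operators. The splitting is available for all discrete groups: see Bj\"orklund and Griesmer \cite[Section 4]{BG}, whose introduction also states the amenable form of F{\o}lner's Theorem. We know Griesmer's argument through positive definite functions only from its description in \cite[Section 4.5]{Con}.

Both routes isolate an almost periodic part of $\varphi$, show that it is positive at the identity, and show that it accounts for $\varphi$ almost everywhere. The proof in Section \ref{sec:proof} does none of these three things. It also needs no uniqueness theorem for invariant means. The set $B$ is chosen before $\nu$ is, and $\nu$ serves only to define the competitor $B'$. No order of integration is ever exchanged, so finite additivity suffices and there is no need to pass to $\beta G$ or to a Hilbert space.

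\subsection{Sources of the ingredients}

Separated sets, and the bound on their size, belong to the classical proof of Khintchine's recurrence theorem. We take the term from \cite[Claim 3.4 and Section 4.5]{Con}, where such sets are used, following Conant and Pillay \cite{CP}, for the positivity statement mentioned above.

The pseudometric $d_\nu$ is the analogue, for the kernel $(x,t)\mapsto\bone_{xA}(t)$, of the \emph{similarity distance} of Lov\'asz and Szegedy \cite[Section 3.4]{LS1}. They proved that this distance is totally bounded for graphons, and used it in \cite{LS2} to obtain compact automorphism groups. Claim \ref{cl:bounded} is a finitely additive version of their observation. The choice of signs in its proof is the usual device behind the Hal\'asz--Montgomery inequality for almost orthogonal vectors. Bohr continuity of averages such as $x\mapsto\int_Z\varphi(x,g)\,d\nu(g)$ also appears in \cite[Section 4]{BG}, where it is deduced from the spectral splitting.

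The contribution of this note is Step 2, in which minimizing $n(B)$ takes the place of the structure theory. We do not know of an earlier use of this minimization, although it is similar in spirit to the choice of a set of minimal rank in stable group theory, and to the extremal argument of Sanders \cite{San}.

\subsection{The exceptional set}

If the minimum in Step 2 is $n=1$, then $\varphi(1,x)>\alpha$ for all $x\in B$, and so $B\subseteq AA^{-1}$ with no exceptions. K\v{r}\'{\i}\v{z} \cite{Kriz} constructed a set $A\subseteq\mathbb{Z}$ of positive upper Banach density whose difference set contains no Bohr$_0$ set. Thus the minimum can exceed $1$, and the exceptional set in Theorem \ref{thm:main} cannot be removed.

\subsection{Sets of popular differences}

Given $\mu\in\LM(G)$ and $0\leq\epsilon<\mu(A)^2$, let
\[
D^\mu_\epsilon(A)=\{g\in G:\mu(A\cap gA)>\epsilon\}\subseteq AA^{-1}.
\]
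Theorem \ref{thm:main} remains true with $D^\mu_\epsilon(A)$ in place of $AA^{-1}$. This is due to Griesmer and to Conant (see \cite[Section 4.5]{Con}), and our argument gives it for the same range of $\epsilon$.

In Step 2, take $\epsilon<\alpha<a^2$ and choose $B$ as before. Let $Z=B\setminus D^\mu_\epsilon(A)$, and suppose $\nu(Z)>0$. Define $B'$ using the radius $(\alpha-\epsilon)\nu(Z)/n$, and let $F\subseteq B'$ be separated of size $n$. Then
\[
\int_Z\sum_{x\in F}|\varphi(x,g)-\varphi(1,g)|\,d\nu(g)\leq\sum_{x\in F}d_\nu(x,1)<(\alpha-\epsilon)\nu(Z).
\]
So there is $g\in Z$ with $\varphi(x,g)<\varphi(1,g)+\alpha-\epsilon\leq\alpha$ for all $x\in F$. Once again $F\cup\{g\}$ is a separated subset of $B$ of size $n+1$, a contradiction. Hence $\BD(B\setminus D^\mu_\epsilon(A))=0$.

\end{document}
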